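\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title[Determination of a semilinear term from one experiment]{Global and Lipschitz stable determination of a semilinear term from one arbitrary positive flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the determination of the nonlinear term of the equation $-\Delta u+G(u)=0$ from a single experiment. An arbitrary positive flux is applied on an arbitrary patch of the boundary, and the solution is kept equal to zero on the rest of the boundary. We prove that the Cauchy data near the patch determine every locally Lipschitz $G$ with $G(0)=0$ on the whole observed range. This holds in any smooth domain and any dimension $n\geq2$, without smallness, analyticity or genericity assumptions. For the corresponding Dirichlet inputs we also obtain Lipschitz stability from one measurement. The proof combines a blow-up at the edge of the patch with a Carleman estimate whose weight is built from the solution.
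\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected open set with smooth boundary and outward unit normal $\nu$. Let $S$ be a connected open subset of $\partial\Omega$ such that $\overline S$ is a smooth manifold with nonempty boundary $\Sigma$. We put $E=\partial\Omega\setminus\overline S$, and we fix an open neighborhood $S'$ of $\overline S$ in $\partial\Omega$ and a number $\alpha\in(0,\frac12]$. Consider the problem
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
-\Delta u+G(u)=0&\mbox{in }\Omega,\\
\partial_\nu u=h&\mbox{on }S,\\
u=0&\mbox{on }E,
\end{array}\right.
\end{equation}
where $G$ is locally Lipschitz with $G(0)=0$, and $h\in\mathcal C^{1+\alpha}(\overline S)$, $h\geq0$, $h\not\equiv0$. By a solution we mean a weak solution in $H^1(\Omega)\cap L^\infty(\Omega)$. It is of class $\mathcal C^{2+\alpha}$ on $\overline\Omega\setminus\Sigma$. If $G$ is non-decreasing, there is exactly one solution, and it is nonnegative.

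The inverse problem is to find $G$ from $u|_S$ and $\partial_\nu u|_{S'\cap E}$, for one given input $h$.

\subsection{Motivations}
Problem \eqref{eq1} describes a reacting body which is heated through the window $S$ and held at the ambient temperature elsewhere. The reaction law $G$ is a function of one variable, so a single boundary measurement has enough degrees of freedom to determine it. One would like this to hold for the input which is actually available. Results based on the Dirichlet-to-Neumann map, in contrast, require infinitely many experiments and differentiate the data with respect to the input.

\subsection{Known results}
The linearization method of \cite{Is} gives uniqueness for semilinear terms from the Dirichlet-to-Neumann map \cite{IN,IS,JNS}, and higher order linearization gives results with partial data \cite{KU,LLLS}. For terms $G(u)$, logarithmic stability was proved in \cite{CHY}, and H\"older stability in \cite{Ch,Ki}. The work \cite{Ki}, which is our starting point, uses a patch $S$ and an infinite dimensional family of Dirichlet inputs supported in $S$.

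Much less is known with one measurement. The equation $\dv(\gamma(u)\nabla u)=0$, which becomes linear after a change of unknown, was treated in \cite{Ca}. For semilinear terms, an early study with overspecified data is \cite{PR}, and \cite{BV} treats analytic terms in planar domains with a corner. The closest result to ours is \cite{KLWZ}. There, a one-parameter family of inputs and the flux at one point give uniqueness if $G_1-G_2$ changes sign finitely many times, and one input suffices if $G_1-G_2$ has constant sign or a special form. In \cite{ASS}, one random input determines coefficients which lie in a finite dimensional class. We know of no earlier global uniqueness theorem for a general term $G$ from one measurement.

\subsection{Main results}
We denote by $\nabla_\tau$ the gradient along $\partial\Omega$.

\begin{theorem}\label{t1}
Let $h>0$ in $S$. For $j=1,2$, let $G_j$ be locally Lipschitz with $G_j(0)=0$, and let $u_j\geq0$ solve \eqref{eq1} with $G=G_j$. Put $T=\sup_Su_1$. If
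\begin{equation}\label{data}
u_1=u_2\ \mbox{ on }S,\qquad \partial_\nu u_1=\partial_\nu u_2\ \mbox{ on }S'\cap E,
\end{equation}
then $G_1=G_2$ on $[0,T]$. The same is true for $h\geq0$, $h\not\equiv0$, provided that $u=u_1$ satisfies
\begin{equation}\label{N}
\begin{array}{c}
\mbox{for each $t\in(0,T)$, either $h>0$ on $\{u=t\}\cap S$,}\\
\mbox{or $\nabla_\tau u\neq0$ at some point of $\{u=t\}\cap S$.}
\end{array}
\end{equation}
\end{theorem}

For the stability we prescribe Dirichlet data supported in $\overline S$, as in \cite{Ki}. Let $h_0\in\mathcal C^\infty(\overline S)$, $h_0\geq0$, $h_0\not\equiv0$, and let $v_0$ be the solution of \eqref{eq1} with $G=0$ and $h=h_0$. Put $g=v_0|_{\partial\Omega}$.

\begin{theorem}\label{t2}
Let $T=\max g$, and assume that each $t\in(0,T)$ is attained by $g$ at some point where $\nabla_\tau g\neq0$. Let $M>0$ and $R\in(0,T)$. For $j=1,2$, let $G_j\in\mathcal C^2(\R)$ be non-decreasing, with $G_j(0)=0$ and $\norm{G_j}_{\mathcal C^2([0,T])}\leq M$, and let $u_j$ solve
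$$-\Delta u_j+G_j(u_j)=0\ \mbox{ in }\Omega,\qquad u_j=g\ \mbox{ on }\partial\Omega.$$
Then
\begin{equation}\label{stab}
\norm{G_1-G_2}_{L^\infty(0,R)}\leq C\norm{\partial_\nu(u_1-u_2)}_{\mathcal C^{1+\alpha}(S')},
\end{equation}
where $C$ depends only on $\Omega$, $S$, $S'$, $\alpha$, $g$, $M$ and $R$.
\end{theorem}

In Theorem \ref{t1} the input is arbitrary, for instance $h=1$. No monotonicity and no \textit{a priori} bound are required, and $G_1-G_2$ may change sign infinitely often. If $G_1$ is non-decreasing, then $[0,T]$ is the whole range of $u_1$, so nothing more can be determined. Condition \eqref{N} involves only the data, and it allows parts of $S$ to be insulated. The cooled part $E$ cannot be removed: in Section 4.3 we show that uniqueness fails when $S=\partial\Omega$, even for increasing nonlinearities.

Theorem \ref{t2} gives a Lipschitz estimate from one input, which does not depend on $M$ or $R$. The estimate of \cite[Theorem 1.2]{Ki} has exponent $\frac13$ and uses infinitely many inputs, with a weaker norm on the data. Our condition on $g$ holds whenever $g$ is a Morse function in $S$. The constant in \eqref{stab} comes from a compactness argument and is not explicit. We make no claim about arbitrary Dirichlet inputs: the sign of the flux on $S$ is used in an essential way.

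The proof removes $F=G_1-G_2$ from the equation for $u_1-u_2$ by means of the function
$$H=|\nabla u_1|^2(u_1-u_2)-\Psi(u_1),\qquad\Psi''=F.$$
Only $\Psi$ and $\Psi'$ appear in the equation for $H$, and they can be read off from the trace of $H$. At $\Sigma$ the solution has a square root singularity, which forces $F$ to vanish to infinite order at $0$, in an integrated sense. A Carleman estimate then shows that $F$ vanishes near $0$, and carries this property from level to level. The use of Carleman estimates for single measurement problems is due to Bukhgeim and Klibanov \cite{BK}; see \cite{Kl} for a survey which includes nonlinear parabolic problems. A singular boundary point was used to find the Taylor series of a nonlinearity in \cite{BV}. Our blow-up follows the scaling method of \cite{Si}.

Section 2 describes the solution near $\Sigma$ and introduces a linear inverse source problem. Section 3 proves uniqueness for that problem. Section 4 contains the proofs of the theorems and the counterexample.

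\section{Preliminary properties}
We use standard $L^p$ and Schauder estimates \cite{ADN,GT}, and unique continuation for the inequality $|\Delta w|\leq C|w|$. We write $a\asymp b$ if $a/b$ lies between two positive constants. Throughout Sections 2 and 3, $u\geq0$ is a solution of \eqref{eq1} and $T=\sup_Su$. By the strong maximum principle and Hopf's lemma, $u>0$ in $\Omega\cup S$ and $\partial_\nu u<0$ on $E$.

\subsection{The solution near the edge}
Near $\Sigma$ we use coordinates $(x_1,y,z)$. Here $y$ is the distance to $\partial\Omega$. For the nearest point of $\partial\Omega$, $x_1$ is its signed geodesic distance to $\Sigma$, positive in $S$, and $z$ is its projection on $\Sigma$. If $n=2$, then $\Sigma$ consists of two points and derivatives in $z$ are absent. We write
$$x_1+iy=re^{i\theta}=(\xi+i\eta)^2,\quad\theta\in[0,\pi],\quad\xi,\eta\geq0,\qquad\Omega_\rho=\{r<\rho\}.$$
Thus $\eta=0$ on $S$, $\xi=0$ on $E$, and $dx\asymp r\,d\xi\,d\eta\,dz$. A \emph{dilate} of $u$ is a function $\rho^{-1/2}u(\rho\,\cdot)$, written in these coordinates with $z$ centered at some point of $\Sigma$. As $\rho\to0$, the dilated metric converges smoothly to the Euclidean metric of $\{y\geq0\}$.

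\begin{lem}\label{l1}
There exist $\rho_0>0$ and $0<c_1\leq1\leq c_2$ such that
\begin{equation}\label{bar}
c_1\xi\leq u\leq c_2\xi\quad\mbox{in }\Omega_{\rho_0}.
\end{equation}
As $\rho\to0$, the dilates are bounded in $\mathcal C^{2+\alpha}$ on compact subsets of $\{y\geq0,\ r>0\}$. Every sequence of them with $\rho\to0$ has a subsequence which converges in $\mathcal C^2$ on these sets to $c\,\xi$, for some $c\in[c_1,c_2]$.
\end{lem}

\begin{proof}
Let $\phi$ solve $\phi''+\frac9{16}\phi=-1$, $\phi'(0)=-1$, $\phi(\pi)=0$, and put $B_\pm=\xi\pm r^{3/4}\phi(\theta)$. On functions of $(x_1,y)$, the Laplacian equals $\partial_{x_1}^2+\partial_y^2+O(r)\partial^2+O(1)\partial$. Hence, for small $r$,
$$\mp\Delta B_\pm\geq\tfrac12r^{-5/4},\qquad\pm\partial_\nu B_\pm=r^{-1/4}\ \mbox{ on }S,\qquad\tfrac12\xi\leq B_\pm\leq2\xi.$$
The function $u$ solves $-\Delta u+a(x)u=0$ with $a=G(u)/u$ bounded. For small $\rho_0$, Poincar\'e's inequality gives the weak comparison principle for this mixed problem in $\Omega_{\rho_0}$. On $\{r=\rho_0\}$ we have $u\asymp\xi$. Comparing $u$ with a large multiple of $B_+$ and a small multiple of $B_-$, we get \eqref{bar}.

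The dilates solve \eqref{eq1} with a nonlinearity whose Lipschitz constant is $O(\rho^2)$, and with the flux $\rho^{1/2}h(\rho\,\cdot)$. The Schauder estimates give the asserted compactness. Any limit $U$ is a weak solution of the homogeneous mixed problem for the Laplacian in the half-space, and $c_1\xi\leq U\leq c_2\xi$. By difference quotients, $\partial_zU$ solves the same problem, so the even extension of $|\partial_zU|$ is subharmonic. The mean value and Caccioppoli inequalities give $|\partial_zU|\leq CR^{-1/2}$ in the ball of radius $R$, and so $\partial_zU=0$. After reflections, $U$ is an entire harmonic function of $(\xi,\eta)$ with $|U|\leq c_2|\xi|$. Therefore $U=c\,\xi$.
\end{proof}

After decreasing $\rho_0$, we thus have $\sqrt{\rho_0}<T/2$, $u<T/2$ in $\Omega_{2\rho_0}$, and
\begin{equation}\label{edge}
|\nabla u|\asymp r^{-1/2},\qquad|\nabla^2u|\leq Cr^{-3/2},\qquad\partial_\xi u\asymp1\quad\mbox{in }\Omega_{\rho_0}.
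\end{equation}
The compactness argument also applies when $u$ varies in a family for which \eqref{bar}, the Lipschitz bound of $G$ and the $\mathcal C^{1+\alpha}$ bound of $h$ hold uniformly. We call such a family \emph{bounded}.

\subsection{The linear problem}
Let $O\subset\{u<T\}$ be a relatively open subset of $\overline\Omega$ which contains $\overline S\cap\{u<T\}$. We may assume that $\overline{\Omega_{2\rho_0}}\subset O$. We consider $w\in\mathcal C^1(O)$ and $F\in\mathcal C([0,T))$, with $F(t)=O(t^\alpha)$ as $t\to0$, such that
\begin{equation}\label{lin}
\left\{\begin{array}{ll}
\Delta w=qw+F(u)+f&\mbox{in }O\cap\Omega,\\
w=\partial_\nu w=0&\mbox{on }O\cap\partial\Omega,
\end{array}\right.
\end{equation}
where $q$ and $f$ are bounded. Define $\Psi$ by $\Psi''=F$, $\Psi(0)=\Psi'(0)=0$. Where $\nabla u\neq0$ and $r\neq0$, we put
$$b=|\nabla u|^{-2},\qquad W=w-b\Psi(u),\qquad H=W/b.$$
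Since $b|\nabla u|^2=1$, the term $F(u)$ cancels and
\begin{equation}\label{W}
\Delta W=qw+f-(2\nabla b\cdot\nabla u+b\Delta u)\Psi'(u)-(\Delta b)\Psi(u).
\end{equation}
No third derivative of $u$ enters $\Delta b$, because
\begin{equation}\label{Bo}
\Delta|\nabla u|^2=2|\nabla^2u|^2+2G'(u)|\nabla u|^2\quad\mbox{a.e.}
\end{equation}
On $O\cap\partial\Omega$ we have
\begin{equation}\label{bc}
H=-\Psi(u),\qquad\nabla H=-\Psi'(u)\nabla u.
\end{equation}
In particular, $H$ and $\nabla H$ vanish on $O\cap E$. If $f=0$, then \eqref{edge}, \eqref{W} and \eqref{Bo} give
\begin{equation}\label{H}
|\Delta H|\leq C\big(L|\nabla H|+L^2|H|+L|\nabla u||\Psi'(u)|+L^2|\Psi(u)|\big).
\end{equation}
Here $L=1/r$ in $\Omega_{\rho_0}$, and $L=1$ near a point of $O\cap S$ where $\nabla u\neq0$.

We shall also use Rellich's identity for two vector fields $V$ and $Y$:
\begin{equation}\label{Re}
\begin{aligned}
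\dv\big(2(V\cdot Y)V-|V|^2Y\big)={}&2(V\cdot Y)\dv V+2\sum_{i,j}V_iY_j(\partial_iV_j-\partial_jV_i)\\
&+2\sum_{i,j}V_iV_j\partial_iY_j-|V|^2\dv Y.
\end{aligned}
\end{equation}

\section{Uniqueness for the linear problem}

\subsection{Decay at the edge}
Let $[\,\cdot\,]_{\alpha,I}$ be the H\"older seminorm on an interval $I$, and put
$$m(\rho)=\rho^{-2}\norm{w}_{L^\infty(\Omega_\rho)}+\rho^{-\frac{1-\alpha}2}[\Psi']_{\alpha,[0,\sqrt\rho]},\quad0<\rho\leq\rho_0.$$

\begin{prop}\label{p1}
Let $\gamma\geq\alpha$, and let \eqref{lin} hold with $|f|\leq\varepsilon r^\gamma$ in $\Omega_{\rho_0}$. Then
\begin{equation}\label{dec}
m(\rho)\leq C\rho^\gamma\big(\varepsilon+m(\rho_0)\big),\quad0<\rho\leq\rho_0.
\end{equation}
The constant is uniform for $u$ in a bounded family and $q$ in a bounded subset of $L^\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction.} Put $\beta=\alpha/2$. The extension of $w$ by zero satisfies $\Delta w=O(r^\beta)$. By the pointwise Schauder estimate, at each $z\in\Sigma$ it equals a polynomial of degree at most two up to $O(|x-z|^{2+\beta})$, uniformly in $z$. The polynomial is zero, since $w=0$ outside $\Omega$. As $F(t)=O(t^{2\beta})$, the quantity $\mu(\rho)=\sup_{s\leq\rho}s^{-\beta}m(s)$ is finite. Let $A=4c_2^2/c_1^2$. We claim that, for small $\rho$,
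\begin{equation}\label{claim}
\mu(\rho)\leq A^{-\gamma}\mu(A\rho)+C\varepsilon\rho^{\gamma-\beta}.
\end{equation}
Iterating \eqref{claim} gives $\mu(\rho)\leq C\rho^{\gamma-\beta}(\mu(\rho_0)+\varepsilon)$. Moreover $\mu(\rho_0)\leq\mu(s)+C_sm(\rho_0)$ for each $s<\rho_0$. Taking $s$ small we absorb $\mu(s)$, and \eqref{dec} follows.

\emph{Step 2: blow-up.} Suppose that the claim is false. Then there are a sequence of problems and radii $\rho_k\to0$ for which \eqref{claim} fails with $C=k$. Choose $s_k\leq\rho_k$ with $s_k^{-\beta}m(s_k)\geq\mu(\rho_k)/2$. Center the coordinates at the projection on $\Sigma$ of a maximum point of $|w|$ in $\overline{\Omega_{s_k}}$, and put
$$u_k=s_k^{-1/2}u(s_k\,\cdot),\qquad w_k=\frac{w(s_k\,\cdot)}{s_k^2m(s_k)},\qquad\Psi_k=\frac{\Psi(\sqrt{s_k}\,\cdot)}{s_km(s_k)}.$$
These functions satisfy \eqref{lin} in the dilated metric, with $q_k,f_k\to0$ uniformly. The flux $h_k$ of $u_k$ tends to zero in $\mathcal C^{1+\alpha}$. With the obvious notation, $m_k(1)=1$ and $m_k(s)\leq Cs^\beta$ for $s\leq A$. Hence
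\begin{equation}\label{small}
|w_k|\leq Cr^{2+\beta}\ \ (r\leq A),\qquad[\Psi_k']_{\alpha,[0,t]}\leq Ct^{1-\alpha+2\beta}\ \ (t\leq\sqrt A).
\end{equation}
We work in $Q=\{r<4/c_1^2,\ |z|<1\}$, where $u_k\leq\sqrt A$. Away from $r=0$, the function $W_k$ has a bounded Laplacian by \eqref{W}, and its boundary values $-b_k\Psi_k(u_k)$ are bounded in $\mathcal C^{1+\alpha}$. So, along a subsequence, $u_k\to c\,\xi$, $\Psi_k\to\Psi_\infty$ in $\mathcal C^1$, and $W_k\to W_\infty$ in $\mathcal C^1$ locally up to the boundary, away from $r=0$.

\emph{Step 3: the limit is zero.} Put $\Phi(t)=c^{-2}\Psi_\infty(ct)$. Since $|\nabla\xi|^2=1/(4r)$, $\nabla r\cdot\nabla\xi=\xi/(2r)$ and $\Delta r=1/r$, passing to the limit in \eqref{W} with the help of \eqref{Bo} gives
$$\Delta W_\infty=-\frac4r\big(\xi\Phi'(\xi)+\Phi(\xi)\big)=\Delta\big(\Pi(\xi)\big),\qquad\Pi(t)=-16\int_0^ts\Phi(s)\,ds.$$
Both $W_\infty$ and $\Pi(\xi)$ have zero Cauchy data on $\{\xi=0,\ r>0\}$, so $W_\infty=\Pi(\xi)$ in $Q$. On $\{\eta=0\}$ we also have $W_\infty=-4\xi^2\Phi(\xi)$. Differentiating the relation $-4t^2\Phi=\Pi$, we find $t\Phi'=2\Phi$, so $\Phi$ is a multiple of $t^2$ on $[0,2/c_1)$. By \eqref{small}, $\Phi=O(t^{2+2\beta})$. Therefore $\Phi=0$ on this interval and $W_\infty=0$.

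\emph{Step 4: the contradiction.} By Step 3 and \eqref{small}, $w_k\to0$ uniformly on $\{r\leq1,\ z=0\}$. So the first term of $m_k(1)$ tends to zero. Near compact subsets of $Q\cap\{\eta=0,\ r>0\}$, both $W_k$ and $\Delta W_k$ tend to zero uniformly. On these subsets,
$$\partial_\nu W_k=-b_kh_k\Psi_k'(u_k)-(\partial_\nu b_k)\Psi_k(u_k)\to0\quad\mbox{in }\mathcal C^\alpha.$$
The $\mathcal C^{1+\alpha}$ estimate for the Neumann problem shows that $\Psi_k(u_k)=-W_k/b_k\to0$ in $\mathcal C^{1+\alpha}$ there. Hence $[\Psi_k']_{\alpha,[t,1]}\to0$ for every $t>0$, and \eqref{small} gives $[\Psi_k']_{\alpha,[0,1]}\to0$. Thus $m_k(1)\to0$, which is absurd.
\end{proof}

\subsection{A Carleman estimate}
Let $U$ be a relatively open subset of $\overline\Omega\setminus\Sigma$, contained in a collar in which $\nu$ is extended as $-\nabla y$. Let $\psi\in\mathcal C^2(U)$ be positive, and put
$$\Theta=|\nabla\psi|/\psi,\qquad N=\nabla\psi/|\nabla\psi|.$$
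We assume that $\Theta\geq1$ and that, for all unit vectors $e\perp N$,
\begin{gather}
|\Delta\psi|\leq\tfrac1{10}\Theta|\nabla\psi|,\qquad\nabla^2\psi(e,e)+\nabla^2\psi(N,N)\leq\tfrac1{10}\Theta|\nabla\psi|,\label{c1}\\
|\nabla\psi-\nabla u|\leq\tfrac12|\nabla\psi|,\qquad|\nabla^2\psi|+|\nabla^2u|\leq C_0\Theta|\nabla\psi|.\label{c2}
\end{gather}

\begin{prop}\label{p2}
Let $\delta>0$, and let $P\in\mathcal C^1(U)$ have compact support in $U$ and bounded Laplacian. Assume that
$$|\Delta P|\leq C_1(\Theta|\nabla P|+\Theta^2|P|)+\varphi\quad\mbox{in }\{\psi<\delta\}.$$
Assume also that at each point of $\partial\Omega\cap\{\psi<\delta\}$, either $P=|\nabla P|=0$, or $\nabla P$ is parallel to $\nabla u$ and $\partial_\nu\psi=\partial_\nu u\geq0$. Then, for $\lambda\geq\lambda_0(C_1)$,
\begin{equation}\label{car}
\int_{\partial\Omega\cap\{\psi<\delta\}}\psi^{-2\lambda}\Theta^{-1}|\nabla P|^2d\sigma\leq C\int_{\{\psi<\delta\}}\psi^{-2\lambda}\Theta^{-2}\varphi^2dx+C'\lambda^3\delta^{-2\lambda}.
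\end{equation}
Here $C$ depends only on $C_0$ and $\Omega$. The constant $C'$ is independent of $\lambda$, and depends on $P$ only through its restriction to $\{\psi\geq\delta\}$.
\end{prop}

\begin{proof}
Put $v=\psi^{-\lambda}P$, $Y=\Theta^{-1}N$ and $d=\Delta\psi/(\Theta|\nabla\psi|)$. Write $\nabla v=v_NN+X$ with $X\perp N$. Then
$$\psi^{-\lambda}\Delta P=\Delta v+2\lambda\Theta v_N+\lambda(\lambda-1)\Theta^2v+\lambda d\,\Theta^2v.$$
We multiply by $2Y\cdot\nabla v$ and use \eqref{Re} with $V=\nabla v$. This gives
$$2\psi^{-\lambda}\Theta^{-1}v_N\Delta P=\dv\mathcal V+\mathcal Q,$$
where $\mathcal V=2(Y\cdot\nabla v)\nabla v-|\nabla v|^2Y+\lambda(\lambda-1)\Theta^2v^2Y$ and
$$\begin{aligned}\mathcal Q={}&(1+d)|\nabla v|^2+(4\lambda-2)v_N^2-\frac{2}{\Theta|\nabla\psi|}\big(\nabla^2\psi(X,X)+\nabla^2\psi(N,N)|X|^2\big)\\
&+\lambda(\lambda-1)(1-d)\Theta^2v^2+2\lambda d\,\Theta vv_N.\end{aligned}$$
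By \eqref{c1}, for $\lambda\geq10$ we have $\mathcal Q\geq\frac12(|\nabla v|^2+\lambda^2\Theta^2v^2)+3\lambda v_N^2$.

At a boundary point of the first kind, $\mathcal V=0$. At a point of the second kind, $\nabla v=a\nabla u+a'\nabla\psi$ for some $a\in\R$, with $a'=-\lambda v/\psi$. Therefore
$$\mathcal V\cdot\nu=\frac{\partial_\nu u}{\Theta|\nabla\psi|}\Big[\big((a+a')^2+(1-\lambda^{-1})a'^2\big)|\nabla\psi|^2-a^2|\nabla\psi-\nabla u|^2\Big].$$
This is nonnegative by \eqref{c2}, since $(a+a')^2+\frac9{10}a'^2\geq\frac14a^2$.

We integrate over $\{y>s\}$ and let $s\to0$. This is legitimate because $P\in H^2_{loc}$ in the interior and $\mathcal V$ is continuous. After absorbing the term in $v_N$, we obtain
$$\lambda\int\psi^{-2\lambda}\big(|\nabla P|^2+\lambda^2\Theta^2P^2\big)\leq C\int\psi^{-2\lambda}\Theta^{-2}|\Delta P|^2+C'\lambda^3\delta^{-2\lambda}.$$
For $\lambda\geq\lambda_0(C_1)$ the terms containing $C_1$ are absorbed as well. Thus both sides are bounded by the right side of \eqref{car}.

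Finally, let $e_u=\nabla u/|\nabla u|$. We apply \eqref{Re} to $V=\nabla P$ and
$$Y'=\psi^{-2\lambda}\Theta^{-1}\big(2(\nu\cdot e_u)e_u-\nu\big).$$
By \eqref{c2}, $|\nabla Y'|\leq C\lambda\psi^{-2\lambda}$. At boundary points where $\nabla P$ is parallel to $e_u$, we have
$$2(\nabla P\cdot Y')\partial_\nu P-|\nabla P|^2Y'\cdot\nu=\psi^{-2\lambda}\Theta^{-1}|\nabla P|^2.$$
So the left side of \eqref{car} is at most
$$C\int\psi^{-2\lambda}\big(\lambda|\nabla P|^2+\Theta^{-2}|\Delta P|^2\big)+C'\delta^{-2\lambda},$$
and \eqref{car} follows.
\end{proof}

\subsection{Continuation through the levels}

\begin{prop}\label{p3}
Let $u$ satisfy \eqref{N}, and let \eqref{lin} hold with $f=0$. Then $F=0$ on $[0,T)$.
\end{prop}

\begin{proof}
\emph{Step 1: $F$ vanishes near $0$.} Proposition \ref{p1} applies with $\varepsilon=0$ and every $\gamma$. So $\Psi'(t)$ vanishes to infinite order at $t=0$, and $w$ vanishes to infinite order in $r$. By \eqref{W} and gradient estimates on balls of radius $r/2$, the same is true of $H$ and $\nabla H$.

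We take $\psi=u+\eta^2$ on $U=\{0<\psi<4\delta\}\cap\overline{\Omega_{\rho_0}}$, with $\delta$ small. Then $cr\leq\psi\leq C\sqrt r$. Since $\eta^2=(r-x_1)/2$ is homogeneous of degree one, the dilates of $\psi$ and $u$ have the same limits. Hence $|\nabla\psi|\asymp r^{-1/2}$ and $\Theta\geq c/r$, and \eqref{c2} holds.

To check \eqref{c1}, consider the model function $\xi$, with $N=\nabla\xi/|\nabla\xi|$. It is harmonic, and $\nabla^2\xi(N,N)=N\cdot\nabla(4r)^{-1/2}\leq0$. If $e\perp N$ is a unit vector with component $e_z$ along the edge, then
$$\nabla^2\xi(e,e)+\nabla^2\xi(N,N)=|e_z|^2\nabla^2\xi(N,N)\leq0.$$
By Lemma \ref{l1}, the left sides in \eqref{c1} are therefore bounded above by $o(r^{-3/2})$. As $\Theta|\nabla\psi|\geq cr^{-3/2}$, \eqref{c1} holds for small $\delta$.

For an integer $k\geq1$, put
$$\omega=(1+\eta^2/\psi^2)^{-k}.$$
Then $|\nabla\omega|\leq C_k\Theta\omega$ and $|\Delta\omega|\leq C_k\Theta^2\omega$. On $S$ we have $\omega=1$, $\nabla\omega=0$ and $\nabla\psi=\nabla u$. By \eqref{H} and \eqref{bc}, the function $\omega H$ satisfies the differential inequality and the boundary conditions of Proposition \ref{p2}, with $C_1$ depending on $k$ and
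$$\varphi=C\omega\big(r^{-1}|\nabla u||\Psi'(u)|+r^{-2}|\Psi(u)|\big).$$
The constant in $\varphi$ does not depend on $k$. We apply \eqref{car} to $P=\vartheta_s(\psi)\,\omega H$, where the cutoff $\vartheta_s$ equals $1$ on $[2s,\delta]$ and vanishes outside $[s,3\delta]$. This cutoff preserves the boundary conditions. The errors created in $\{\psi\leq2s\}$ tend to zero as $s\to0$, because $H$ and $\nabla H$ vanish to infinite order.

We now use $t=u$, $\eta$, $z$ as coordinates, so that $dx\asymp r\,dt\,d\eta\,dz$ by \eqref{edge}. On $S$, \eqref{bc} gives $\Theta^{-1}|\nabla P|^2=u|\nabla u|\Psi'(u)^2$ where the cutoff equals $1$. So, in the limit $s\to0$, the left side of \eqref{car} is at least $cI_\lambda$, where
$$I_\lambda=\int_0^\delta t^{1-2\lambda}\Psi'(t)^2dt<\infty.$$
On the right side, $\Theta^{-2}\varphi^2\leq Cr^{-1}\omega^2(\Psi'(t)^2+t^{-2}\Psi(t)^2)$. For $\lambda\geq2k$, the inequality $\psi\geq t$ gives
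$$\psi^{-2\lambda}\omega^2=\psi^{4k-2\lambda}(\psi^2+\eta^2)^{-2k}\leq t^{-2\lambda}(1+\eta^2/t^2)^{-2k}.$$
We integrate in $\eta$ and use Hardy's inequality $\int_0^\delta t^{-1-2\lambda}\Psi^2dt\leq\lambda^{-2}I_\lambda$. The result is
$$I_\lambda\leq C\Big(\int_0^\infty(1+s^2)^{-2k}ds\Big)I_\lambda+C'\lambda^3\delta^{-2\lambda},$$
with $C$ independent of $k$ and $\lambda$. Fix $k$ so large that the first term can be absorbed. Then $I_\lambda=O(\lambda^3\delta^{-2\lambda})$ as $\lambda\to\infty$, which forces $\Psi'=0$ on $[0,\delta]$.

\emph{Step 2: a contact point.} Let $[0,t_0]$ be the largest interval on which $F=0$, and suppose that $t_0<T$. By Step 1, $t_0>0$. We write $g=u|_S$. The set $\{g>t_0\}$ is nonempty and relatively compact in $S$.

There is a point $p\in\overline{\{g>t_0\}}$, with $g(p)=t_0$, which lies on the boundary of a small geodesic ball contained in $\{g\leq t_0\}$, and for which
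$$\mbox{(i) }h(p)>0\qquad\mbox{or}\qquad\mbox{(ii) }\nabla_\tau g(p)\neq0.$$
Indeed, in the first alternative of \eqref{N}, we take a point of $\overline{\{g>t_0\}}$ nearest to some close exterior point. In the second, we take the given noncritical point, and use that $g$ is $\mathcal C^2$.

We choose new coordinates $(x_1,z)$ on $S$, centered at $p$, in which the ball is $\{x_1\leq|z|^2\}$. They are extended as constants along the normals. In case (i), $\partial_yu(p)<0$. In case (ii), $\partial_{x_1}u(p)>0$. In a suitable small coordinate box, $\{u<t_0\}$ is therefore connected and adjacent to an open part of $S$. There $\Delta w=qw$, so $w=0$ by unique continuation. Hence, in the box, $H$ is supported in $\overline{\{u>t_0\}}$.

There is $C_2>0$ with the following property. If $u(x_1,z,y)=t>t_0$ at a point near $p$, then $g(\cdot,z)$ takes the value $t$, and the first point $s(t,z)$ where it does so satisfies
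\begin{equation}\label{cross}
|z|^2\leq s(t,z)\leq x_1+C_2y^2.
\end{equation}
In case (i), this holds because $u(x_1,z,y)\leq g(x_1,z)$. In case (ii), the sign $h\geq0$ gives $u(x_1,z,y)\leq g(x_1,z)+Cy^2\leq g(x_1+C_2y^2,z)$.

\emph{Step 3: continuation past $t_0$.} We take
$$\psi=\epsilon+u-t_0+\kappa(x_1+2C_2y^2),\qquad\delta=2\epsilon.$$
Here $\kappa>0$ is fixed so small that $|\nabla\psi-\nabla u|\leq\frac12|\nabla\psi|$ in the box. On $S$ we have $\partial_\nu\psi=\partial_\nu u$. By \eqref{cross}, $\psi\geq\epsilon$ on the support of $H$, and the part of this support where $\psi\leq4\epsilon$ shrinks to $p$ as $\epsilon\to0$. On the part $U$ of the box where $\epsilon/2<\psi<4\epsilon$, we have $\Theta\asymp1/\epsilon$. So, for small $\epsilon$, \eqref{c1} and \eqref{c2} hold, with $C_0$ independent of $\epsilon$.

We apply Proposition \ref{p2} to $P=\vartheta(\psi)H$, where $\vartheta=1$ for $\psi\leq2\epsilon$ and $\vartheta=0$ for $\psi\geq3\epsilon$. By \eqref{H}, we may take $\varphi=C(|\Psi'(u)|+|\Psi(u)|)$. Put
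$$\psi_*(t,z)=\epsilon+t-t_0+\kappa s(t,z),\qquad J_\lambda=\iint_{\{t>t_0,\ \psi_*<\delta\}}\psi_*^{-2\lambda}\Psi'(t)^2dt\,dz.$$
For each $z$, the function $\psi_*$ is increasing in $t$, and $t$ ranges over an interval of length at most $\epsilon$ starting at $t_0$. Since $\Psi(t_0)=0$, the same integral with $\Psi$ in place of $\Psi'$ is at most $\epsilon^2J_\lambda$.

By \eqref{cross}, $\psi\geq\psi_*(u,z)$ where $u>t_0$. We use $u$ as a coordinate, in place of $y$ in case (i) and of $x_1$ in case (ii). The integral on the right of \eqref{car} is then at most $C\epsilon^2J_\lambda$. On the other hand, $\psi=\psi_*(t,z)$ at the boundary point $(s(t,z),z,0)$, and $|\partial_{x_1}g|\leq C$. By \eqref{bc} and the area formula in $x_1$, the left side of \eqref{car} is at least $c\epsilon J_\lambda$.

For small $\epsilon$ we can therefore absorb the integral on the right. The left side of \eqref{car} is then $O(\lambda^3\delta^{-2\lambda})$. Letting $\lambda\to\infty$, we find $\Psi'(g)=0$ near $p$. Since $p\in\overline{\{g>t_0\}}$, $\Psi'$ vanishes on an interval to the right of $t_0$. This contradicts the choice of $t_0$.
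\end{proof}

\section{Proof of the main results}
In the two proofs below we put $u=u_1$, $w=u_1-u_2$ and $F=G_1-G_2$. We also put $q=(G_2(u_1)-G_2(u_2))/w$, with $q=G_2'(u_1)$ on $\{w=0\}$ in the second proof and $q=0$ there in the first. Then $q$ is bounded and
\begin{equation}\label{diff}
\Delta w=qw+F(u)\ \mbox{ in }\Omega,\qquad w=0\ \mbox{ on }\partial\Omega.
\end{equation}

\subsection{Proof of Theorem \ref{t1}}
The boundary condition in \eqref{diff} follows from \eqref{data}. Since $\Delta w$ is bounded, $w\in\mathcal C^1(\overline\Omega)$. Its normal derivative vanishes on $S$ and on $S'\cap E$, hence on $S'$. Moreover $F(t)=O(t)$. Thus \eqref{lin} holds with $f=0$. Condition \eqref{N} is automatic when $h>0$. Proposition \ref{p3} gives $F=0$ on $[0,T)$, and by continuity on $[0,T]$.\qed

\subsection{Proof of Theorem \ref{t2}}
All constants below are uniform over the admissible $G_1,G_2$. We put $\varepsilon=\norm{\partial_\nu w}_{\mathcal C^{1+\alpha}(S')}$.

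\emph{Step 1: reduction to \eqref{lin}.} The maximum principle gives $0\leq u_j\leq v_0$. By \eqref{edge}, $v_0\in\mathcal C^{1/2}(\overline\Omega)$. The $L^p$ and Schauder estimates then show that $u_j-v_0$ is bounded in $\mathcal C^{2+\alpha}(\overline\Omega)$. Hence $u$ solves \eqref{eq1} with
$$h=h_0+\partial_\nu(u-v_0)\geq h_0.$$
Since $|u-v_0|\leq Cy=2C\xi\eta$ near $\Sigma$, these solutions form a bounded family. They all satisfy \eqref{N}. Also $q\geq0$, and $q$ is bounded in $\mathcal C^\alpha(\overline\Omega)$.

Choose $w^0\in\mathcal C^{2+\alpha}(\overline\Omega)$, of norm at most $C\varepsilon$, such that $w^0=\Delta w^0=0$ on $\partial\Omega$ and $\partial_\nu w^0=\partial_\nu w$ near $\overline S$. Then $\tilde w=w-w^0$ solves \eqref{lin} with $f=qw^0-\Delta w^0$. We have $\norm f_{\mathcal C^\alpha}\leq C\varepsilon$ and $f=0$ on $\partial\Omega$, so $|f|\leq C\varepsilon r^\alpha$. In Steps 2 and 3, $H$ and $m$ are formed with $\tilde w$.

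\emph{Step 2: the intermediate levels.} Let $p\in S$ with $\nabla_\tau g(p)\neq0$. Let $J$ be a small interval around $g(p)$, and $U\subset\{u\in J\}$ a small neighborhood of $p$ in $\overline\Omega$. We claim that, on a smaller interval $J'\ni g(p)$,
\begin{equation}\label{loc}
\norm F_{\mathcal C^\alpha(J')}\leq C\big(\norm f_{\mathcal C^\alpha(U)}+\norm{\tilde w}_{L^2(U)}+\norm\Psi_{H^1(J)}\big).
\end{equation}
Here $\Psi$ may be any function with $\Psi''=F$. By \eqref{W}, \eqref{Bo} and \eqref{bc},
$$\begin{gathered}
\Delta H+B_1\cdot\nabla H+B_2H=|\nabla u|^2f+B_3\Psi'(u)+B_4\Psi(u)\quad\mbox{in }U,\\
|\nabla_\tau g|^2\partial_\nu H-h\nabla_\tau g\cdot\nabla_\tau H=0\quad\mbox{on }U\cap S.
\end{gathered}$$
The $B_i$ are bounded in $\mathcal C^\alpha$. This is a regular oblique derivative problem, with boundary coefficients bounded in $\mathcal C^{1+\alpha}$. We apply the local estimates of \cite{ADN} three times, shrinking $U$ and $J$ each time, and we use that $H=-\Psi(g)$ on $S$. The $H^2$ estimate bounds $\Psi$ in $H^{3/2}$, hence in $W^{1,s}$ for all $s<\infty$. The $W^{2,s}$ estimate then bounds $\Psi$ in $\mathcal C^{1+\alpha}$. The Schauder estimate finally bounds $\Psi$ in $\mathcal C^{2+\alpha}$. This proves \eqref{loc}.

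Take coordinates $(u,z,y)$ near $p$, and test \eqref{diff} against products of a function of $u$ and a fixed bump function of $(z,y)$, divided by the Jacobian. This gives $\norm F_{H^{-1}(J)}\leq C\norm w_{H^1(\Omega)}$. So we can choose $\Psi$ with $\norm\Psi_{H^1(J)}\leq C\norm w_{H^1(\Omega)}$. By the hypothesis on $g$ and a finite covering,
\begin{equation}\label{mid}
\norm F_{\mathcal C^\alpha([a,a'])}\leq C_{a,a'}\big(\varepsilon+\norm w_{H^1(\Omega)}\big),\quad0<a<a'<T.
\end{equation}

\emph{Step 3: the lowest levels.} For small $t$, we apply \eqref{loc} after the dilation of ratio $\rho=t^2$, at a point of $S$ where the dilate of $u$ equals $1$. By Lemma \ref{l1}, the constant is uniform. Combined with Proposition \ref{p1} for $\gamma=\alpha$, this gives
$$|F(t)|\leq C\big(\varepsilon t^{2\alpha}+m(Ct^2)\big)\leq Ct^{2\alpha}\big(\varepsilon+m(\rho_0)\big).$$
The local $L^\infty$ estimate for \eqref{diff} yields
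$$m(\rho_0)\leq C\big(\varepsilon+\norm w_{H^1(\Omega)}+\norm F_{L^\infty(0,T/2)}\big).$$
We absorb the supremum of $|F|$ over a small interval $(0,a)$, and use \eqref{mid} on the rest. Thus, for every $a'<T$,
\begin{equation}\label{low}
|F(t)|\leq C_{a'}t^{2\alpha}\big(\varepsilon+\norm w_{H^1(\Omega)}\big),\quad0\leq t\leq a'.
\end{equation}
It remains to prove that $\norm w_{H^1(\Omega)}\leq C\varepsilon$.

\emph{Step 4: the highest levels.} We show that, for some fixed $\delta>0$,
\begin{equation}\label{top}
\norm w_{H^1(\Omega)}\leq C(\varepsilon+F_\delta),\qquad F_\delta=\norm F_{L^\infty(0,T-\delta)}.
\end{equation}
By Hopf's lemma, $\partial_\nu u\geq\partial_\nu v_0>0$ on the compact set $K=\{g=T\}\subset S$. So $-\partial_yu\geq c$ in a fixed collar neighborhood $U$ of $K$. Fix a cutoff $\zeta\geq0$, supported in $U$ and equal to $1$ near $K$. Since $u\leq v_0$, we have $\zeta=1$ on $\{u>T-\delta\}$ for small $\delta$. Let $\Phi(t)=\int_{T-\delta}^tF$ for $t\geq T-\delta$, and $\Phi(t)=0$ otherwise. In the next three estimates, $C$ is independent of $\delta$.

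First, we integrate along the normals, and apply Poincar\'e's inequality in $L^1(S)$ to the compactly supported function $\int_0^g\Phi^2dt$. This gives
$$\norm{\Phi(u)}^2_{L^2(\Omega)}\leq C\int_S\int_0^g\Phi^2\,dt\,d\sigma\leq C\int_S\Phi(g)^2|\nabla_\tau g|\,d\sigma\leq o(1)\norm{\Phi(g)}^2_{L^2(S)}$$
as $\delta\to0$, because $\nabla_\tau g=0$ on $K$.

Second, the divergence and the curl of $V=\Phi(u)b\nabla u-\nabla w$ are bounded in $U$ by $C(|\Phi(u)|+|w|+F_\delta)$. We apply \eqref{Re} with $Y=\zeta\nabla u$. The boundary integrand is $\zeta b\,\Phi(g)^2\partial_\nu u+O(\varepsilon|\Phi(g)|+\varepsilon^2)$. Therefore
$$\norm{\Phi(g)}_{L^2(S)}\leq C\big(\varepsilon+F_\delta+\norm w_{H^1(\Omega)}+\norm{\Phi(u)}_{L^2(\Omega)}\big).$$

Third, $F(u)=\dv(\Phi(u)b\nabla u)+O(|\Phi(u)|+F_\delta)$ in $\Omega$. Since $q\geq0$, the energy estimate for \eqref{diff} gives
$$\norm w_{H^1(\Omega)}\leq C\big(F_\delta+\norm{\Phi(u)}_{L^2(\Omega)}\big).$$
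For small $\delta$, these three estimates imply \eqref{top}.

\emph{Step 5: conclusion.} Suppose that no uniform estimate $\norm w_{H^1(\Omega)}\leq C\varepsilon$ holds. Take a sequence of pairs $(G_1,G_2)$ which violates it, and divide $w$, $F$ and $\varepsilon$ by $\norm w_{H^1(\Omega)}$. We obtain solutions $(w_k,F_k)$ of \eqref{diff}, with coefficients $u_k$, $q_k$, such that $\norm{w_k}_{H^1(\Omega)}=1$ and $\varepsilon_k\to0$. The estimates \eqref{mid}, \eqref{low} and \eqref{top} are homogeneous, so they hold for these solutions.

Along a subsequence, $u_k-v_0$ converges in $\mathcal C^2(\overline\Omega)$, and $q_k$ converges uniformly. The limit of $u_k$ solves \eqref{eq1} with a Lipschitz nonlinearity and a flux $h\geq h_0$ of class $\mathcal C^{1+\alpha}$. It has trace $g$, and so it satisfies \eqref{N}. By \eqref{mid} and \eqref{low}, $F_k$ converges uniformly on compact subsets of $[0,T)$ to a continuous function $F_\infty=O(t^{2\alpha})$. By the $L^p$ estimates, $w_k$ converges in $\mathcal C^1$ on compact subsets of $\overline\Omega\setminus K$. The limit solves \eqref{lin} with $f=0$, so $F_\infty=0$ by Proposition \ref{p3}. Then \eqref{top} gives $\norm{w_k}_{H^1(\Omega)}\to0$, a contradiction.

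Hence $\norm w_{H^1(\Omega)}\leq C\varepsilon$, and \eqref{stab} follows from \eqref{low}.\qed

\subsection{Failure of uniqueness when $S=\partial\Omega$}
Let $\Omega=\{\sum x_i^2/a_i^2<1\}$ be an ellipsoid which is not a ball. For $\mu\geq0$, let $w_\mu$ solve the coercive problem
$$(\Delta-\mu)(\Delta-2\mu)w_\mu=1\ \mbox{ in }\Omega,\qquad w_\mu=\partial_\nu w_\mu=0\ \mbox{ on }\partial\Omega.$$
Put $U_1=(\Delta-2\mu)w_\mu$ and $U_2=(\Delta-\mu)w_\mu$. Then $\Delta U_j=j\mu U_j+1$. The two functions have the same Cauchy data, since $U_2-U_1=\mu w_\mu$.

As $\mu\to0$, both converge smoothly to $\Delta w_0$, where $w_0=c(1-\sum x_i^2/a_i^2)^2$ with $c>0$. On $\partial\Omega$, the function $\Delta w_0$ equals $8c\sum x_i^2/a_i^4$, which is not constant, and its normal derivative is positive. So, for small $\mu>0$, the common flux is positive and the common trace is not constant.

Choose a constant $k$, independent of $\mu$, such that $u_j=U_j+k\geq1$. Put $G_j(t)=j\mu(t-k)+1$ for $t\geq1$, and $G_j(t)=G_j(1)t$ for $t\leq1$. For small $\mu$, these functions are Lipschitz, increasing, and zero at $0$. The positive solutions $u_j$ of $-\Delta u_j+G_j(u_j)=0$ have the same positive flux and the same trace on all of $\partial\Omega$. Yet $G_1'\neq G_2'$ on the range of that trace.

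\end{document}
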